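# A short counting proof for the guessing number of long odd cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkins, Rombach and Skerman proved that a sufficiently long odd cycle $C_n$ has guessing number $(n-1)/2+\log_s a$ with $s$ colours, where $a$ is the largest divisor of $s$ not exceeding $\sqrt s$. Their proof is a stability argument using entropy. We give a self-contained proof of about a page, using only counting and the associativity of matrix multiplication. It also gives the explicit threshold $n\ge 14\lceil s^3\ln s\rceil$.

## 1. Introduction

The cycle $C_n$ has vertices $1,\dots,n$, read modulo $n$. Let $\Sigma$ be a set of $s\ge2$ colours. A *protocol* is a list of functions $f_1,\dots,f_n:\Sigma^2\to\Sigma$, with which each vertex guesses its own colour from those of its neighbours. Its *fixed set* is
$$F=\{c\in\Sigma^n:\ c_i=f_i(c_{i-1},c_{i+1})\text{ for all } i\}.$$
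The *guessing number* $\operatorname{gn}(C_n,s)$, introduced by Riis [7], is the maximum of $\log_s|F|$ over all protocols. A protocol attaining the maximum is *optimal*.

**Theorem.** *Let $s\ge2$, and let $a$ be the largest divisor of $s$ with $a\le\sqrt s$. Then*
$$\operatorname{gn}(C_n,s)=\begin{cases} n/2 & \text{for even } n\ge4,\\[2pt] (n-1)/2+\log_s a & \text{for odd } n\ge 14\lceil s^3\ln s\rceil.\end{cases}$$
*In the odd case, the fractional-clique-partition protocol (defined in Section 2) is optimal.*

### Previous results

Christofides and Markström [4] showed that $\operatorname{gn}(C_n,s)\le n/2$ for $n\ge4$, with equality if $n$ is even or $s$ is a square. The case of $s=2$ and odd $n\ge7$ follows from the analysis of Bar-Yossef, Birk, Jayram and Kol [2].

For general $s$ and sufficiently large odd $n$, the theorem is the main result of Atkins, Rombach and Skerman [1, Theorem 5.6]. Theirs is the only earlier proof I know. It studies a uniformly random element of $F$. After preliminary entropy inequalities, it uses ten auxiliary results concerning approximately uniform distributions, conditional mutual information, and "flat", "semi-perfect" and "perfect" guessing functions. Its threshold depends on a constant chosen by continuity and is not made explicit.

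### What is new

The contribution is a simpler proof of the upper bound for odd $n$, together with the explicit threshold. We ask only *which* local patterns occur in $F$, and never how often they occur. This gives exact identities between $0$–$1$ matrices, so no entropy, approximation or classification of guessing functions is needed. No result from the literature is assumed.

Several ideas are borrowed. The optimal protocol is from [1], where it refines a construction of [4]. We also keep from [1] the plan of finding one well-behaved window of seven vertices and then bounding $|F|$ through a single edge. The associativity argument in Step 3 adapts the classical proof that a $0$–$1$ matrix whose square is the all-ones matrix has square order. That fact belongs to the theory of central groupoids of Evans [5] and Knuth [6]; see Boykett [3] for related structures.

## 2. Even cycles and the lower bound

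Suppose that $n$ is even. An element of $F$ is determined by its colours at the even vertices, so $|F|\le s^{n/2}$. Equality holds if the vertices are split into adjacent pairs and each vertex guesses its partner's colour.

From now on let $n=2k+1$. Put $b=s/a$, and write the colour of vertex $i$ as a pair of integers $(p_i,q_i)$ with $0\le p_i<a$ and $0\le q_i<b$. Consider the equations
$$p_{2j-1}=p_{2j},\qquad q_{2j}=q_{2j+1}\qquad(1\le j\le k),\qquad\qquad q_1=p_n. \tag{1}$$
Each of the $2n$ coordinates appears in exactly one equation, where it is matched with a coordinate of a neighbouring vertex. In the *fractional-clique-partition protocol*, each vertex guesses its two coordinates by copying the matched ones. (Vertex $n$ reduces $q_1$ modulo $a$, so that its guess is always a legal colour.)

The fixed set is exactly the set of solutions of (1). Since $a\le b$, it has $a^k\cdot b^k\cdot a=as^k$ elements.

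## 3. The upper bound

Let $t=\lceil s^3\ln s\rceil$ and $n=2k+1\ge14t$, and let $F$ be the fixed set of any protocol. We must show that $|F|\le as^k$, so we may assume that $|F|>s^k$.

For each vertex $j$, the set
$$K_j=\{j\}\cup\{j+1,\ j+3,\ \dots,\ j+2k-1\}$$
has $k+1$ elements and contains both neighbours of every vertex outside it. Therefore
$$\text{an element of $F$ is determined by its colours on $K_j$.}\tag{2}$$

Call a vertex $i$ **free** if $(c_{i-2},c_i,c_{i+2})$ takes all $s^3$ values as $c$ ranges over $F$.

### Step 1. There are three consecutive free vertices.

Suppose not. Split $1,\dots,14t$ into $2t$ blocks of seven consecutive vertices. In each block choose a non-free vertex $i$ among the middle three. Its triple $\{i-2,i,i+2\}$ lies inside the block. This gives $2t$ disjoint triples, on each of which $F$ takes at most $s^3-1$ values.

Each triple is either all odd, and so lies in $K_n$, or all even, and so lies in $K_1$. One of these two sets therefore contains $t$ of the triples. By (2),
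$$|F|\le (s^3-1)^t\,s^{k+1-3t}=s^{k+1}(1-s^{-3})^t\le s^{k+1}e^{-t/s^3}\le s^k,$$
a contradiction.

Rotate the labels so that the vertices $1,2,3$ are free.

### Step 2. Free vertices give factorisations of the all-ones matrix.

For each $i$, define a real matrix $M_i$, with rows and columns indexed by $\Sigma$, by
$$M_i(x,y)=\begin{cases}1&\text{if }(c_i,c_{i+1})=(x,y)\text{ for some }c\in F,\\ 0&\text{otherwise.}\end{cases}$$
Let $J$ be the $s\times s$ all-ones matrix. We claim that
$$M_0M_1=M_1M_2=M_2M_3=J.\tag{3}$$
Fix $i\in\{1,2,3\}$ and $x,z\in\Sigma$. We must show that exactly one colour $y$ satisfies $M_{i-1}(x,y)=M_i(y,z)=1$.

*Existence.* One of the vertices $i-1$, $i+1$ is free, and its triple contains both of them. So some $c\in F$ has $(c_{i-1},c_{i+1})=(x,z)$. Take $y=c_i$.

*Uniqueness.* Given any such $y$, choose $u,v\in F$ with $(u_{i-1},u_i)=(x,y)$ and $(v_i,v_{i+1})=(y,z)$. Since $i$ is free, some $w\in F$ has
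$$(w_{i-2},w_i,w_{i+2})=(u_{i-2},\,y,\,v_{i+2}).$$
Vertex $i-1$ sees the same colours in $w$ as in $u$, so $w_{i-1}=x$. Vertex $i+1$ sees the same colours in $w$ as in $v$, so $w_{i+1}=z$. Hence $y=w_i=f_i(x,z)$, which proves (3).

### Step 3. Some edge carries at most $as$ pairs of colours.

For $j\in\{0,1\}$, equation (3) gives
$$M_jJ=M_jM_{j+1}M_{j+2}=JM_{j+2}.$$
The $(x,z)$ entry on the left is the sum of row $x$ of $M_j$. The $(x,z)$ entry on the right does not depend on $x$. So all rows of $M_j$ have the same sum, a nonnegative integer $r_j$.

Taking row sums in $M_0M_1=J$ gives $r_0r_1=s$. The smaller factor, say $r_j$, is a divisor of $s$ that is at most $\sqrt s$, so $r_j\le a$. Thus $M_j$ has at most $as$ ones. In other words, $(c_j,c_{j+1})$ takes at most $as$ values on $F$.

The set $K_j$ consists of $j$, $j+1$ and $k-1$ further vertices. By (2),
$$|F|\le as\cdot s^{k-1}=as^k.$$
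This matches the protocol of Section 2 and proves the theorem. $\blacksquare$

## 4. Two remarks

Neither remark is needed for the theorem.

**The threshold must grow at least polynomially along the primes.** Let $s$ be prime, so that $a=1$, and put $m=\lfloor\sqrt s\rfloor$. Run the protocol of Section 2 on $m^2$ of the colours, guessing arbitrarily on seeing any other colour. This fixes at least $m^n$ colourings. Since $\sqrt s/m<1+1/m<e^{1/m}$, we have $m^n>s^{n/2}e^{-n/m}$. The last expression is at least $s^{(n-1)/2}$ when $n\le\frac m2\ln s$. So the formula for odd cycles fails for every odd $n$ with $3\le n\le\frac12\lfloor\sqrt s\rfloor\ln s$.

**Index coding.** The application in [1, Theorem 6.1] inherits the explicit threshold, by the argument given there. A sender who knows $c\in\Sigma^n$ broadcasts one message, from which each vertex $i$ must recover $c_i$ using $c_{i-1}$ and $c_{i+1}$. For $n=2k+1\ge14\lceil s^3\ln s\rceil$, the least possible number of distinct messages is $bs^k$.

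Indeed, the colourings that produce a given message lie in the fixed set of one protocol, so at least $s^n/(as^k)=bs^k$ messages are needed. Conversely, it suffices to broadcast the difference of the two sides of each equation in (1). These differences are taken modulo $a$ for the $k$ equations $p_{2j-1}=p_{2j}$, and modulo $b$ for the other $k+1$ equations. This uses $a^kb^{k+1}=bs^k$ messages.

## References

[1] R. Atkins, P. Rombach and F. Skerman, Guessing numbers of odd cycles, *Electron. J. Combin.* 24(1) (2017), P1.45. Theorem numbers refer to arXiv:1602.03586.

[2] Z. Bar-Yossef, Y. Birk, T. S. Jayram and T. Kol, Index coding with side information, *IEEE Trans. Inform. Theory* 57 (2011), 1479–1494.

[3] T. Boykett, Rectangularity, arXiv:1108.1658.

[4] D. Christofides and K. Markström, The guessing number of undirected graphs, *Electron. J. Combin.* 18(1) (2011), P192.

[5] T. Evans, Products of points: some simple algebras and their identities, *Amer. Math. Monthly* 74 (1967), 362–372.

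[6] D. E. Knuth, Notes on central groupoids, *J. Combin. Theory* 8 (1970), 376–390.

[7] S. Riis, Information flows, graphs and their guessing numbers, *Electron. J. Combin.* 14(1) (2007), R44.
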